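\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Sidon subsets in weak Sidon sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of real numbers is Sidon if its sums $x+y$ with $x\le y$ are pairwise different, and weak Sidon if this is required only for $x<y$. Let $g(n)$ be the largest integer such that every weak Sidon set of size $n$ has a Sidon subset of size $g(n)$. Answering a question of S\'ark\"ozy and S\'os, Ma and Tang proved that
$$
g(n)=\left\lceil \frac{n+1}{2}\right\rceil \qquad (n\ge 1).
$$
We give a one-page proof that uses no outside result. For the lower bound, the hypergraph transversal theorem in the original argument is replaced by a greedy coloring, which shows in addition that every weak Sidon set is a union of two Sidon sets. For the upper bound, we write the example of Ma and Tang recursively and verify it by induction.
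\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A\subset\mathbb R$ be finite. We say that $A$ is \emph{Sidon} if no real number has two representations $x+y$ with $x,y\in A$ and $x\le y$. We write $h(A)$ for the size of a largest Sidon subset of $A$. This note concerns how small $h(A)$ can be when every coincidence between sums in $A$ involves a sum of the form $x+x$.

\subsection{\texorpdfstring{The problem of S\'ark\"ozy and S\'os}{The problem of Sarkozy and Sos}}

Call $A$ \emph{weak Sidon} if no real number has two representations $x+y$ with $x,y\in A$ and $x<y$. Let $g(n)$ be the minimum of $h(A)$ over all weak Sidon sets $A\subset\mathbb R$ of size $n$.

\begin{problem}[S\'ark\"ozy and S\'os \cite{SaSo13}, Problem~12]\label{prob:SaSo}
Show that $g(n)/n$ converges as $n\to\infty$, and find its limit.
\end{problem}

Ma and Tang settled Problem~\ref{prob:SaSo} with an exact formula.

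\begin{theorem}[Ma and Tang \cite{MaTa26}]\label{thm:main}
For all $n\ge1$,
\[
g(n)=\left\lceil \frac{n+1}{2}\right\rceil .
\]
Consequently, $g(n)/n\to\frac12$ as $n\to\infty$.
\end{theorem}

We give a short, self-contained proof of Theorem~\ref{thm:main}. The only earlier proof we know of is the original one. Our lower bound comes from the following stronger statement, which does not appear in~\cite{MaTa26}.

\begin{theorem}\label{thm:cover}
Every nonempty weak Sidon set $A$ is the union of two Sidon sets that both contain $\max A$.
\end{theorem}

Ma and Tang also obtain bounds for a separate problem of Erd\H{o}s on $(4,5)$-sets, in which any four points determine at least five distances. We do not treat that problem here.

\subsection{Proof strategy}

As in~\cite{MaTa26}, we start from two observations about a weak Sidon set: its Sidon subsets are those with no $3$-term arithmetic progression, and distinct progressions in it have distinct midpoints. Gy\'arf\'as and Lehel~\cite{GyLe95} stated these for $(4,5)$-sets, and Ma and Tang extended them to weak Sidon sets.

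For the upper bound we use the sets of Ma and Tang, divided by~$2$. The example and the idea of using divisibility by~$3$ are theirs. Their verification recovers a pair from its sum in two lemmas on $3$-adic valuations, lists all progressions, and decomposes a progression-free subset into runs of consecutive indices. We observe that each set arises from the previous one by multiplying by~$3$ and adding two points. The weak Sidon property then follows from one reduction modulo~$3$, and the bound on $h$ from a two-term recurrence.

For the lower bound, Ma and Tang count the progressions and apply a theorem of Chv\'atal and McDiarmid~\cite{ChMc92} and Tuza~\cite{Tuz90}: a $3$-uniform hypergraph with $n$ vertices and $m$ edges has a transversal of size at most $(n+m)/4$. We avoid this theorem by using the order of the real line. Going from left to right, we give the midpoint of each progression the color opposite to that of its smallest term. The largest element of the set is never a midpoint or a smallest term, so it can join both color classes. This accounts for the $+1$ in the formula.

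Two-coloring a hypergraph by choosing a pair in each edge, so that the pairs form a forest, is a classical device; see Lov\'asz~\cite{Lov70}. Here the order supplies the pairs directly. For the narrower class of $(4,5)$-sets, a lower bound with constant $\frac12$ is attributed to Erd\H{o}s and S\'os (see~\cite{EP757}). We have not seen their argument, and it may be of a similar kind.

\subsection{Paper organization}

Section~\ref{sec:prelim} proves the two observations above. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:cover}.

\section{Preliminaries}\label{sec:prelim}

A \emph{progression} is a triple $a<c<b$ with $a+b=2c$, and $c$ is its \emph{midpoint}. For $q>0$ put $qA:=\{qa:a\in A\}$, and note that $h(qA)=h(A)$.

\begin{lemma}\label{lem:basic}
Let $A$ be a weak Sidon set.
\begin{enumerate}
\item A subset of $A$ is Sidon if and only if it contains no progression.
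\item Each element of $A$ is the midpoint of at most one progression in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset fails to be Sidon exactly when it has elements $a<c\le d<b$ with $a+b=c+d$. Since $A$ is weak Sidon, any such relation has $c=d$. This gives (1). For (2), the number $2c$ has at most one representation $a+b$ with $a<b$ in $A$.
\end{proof}

\section{Sidon subsets in weak Sidon sets}\label{sec:proof}

\subsection{\texorpdfstring{Upper bound on $g(n)$}{Upper bound on g(n)}}

Define sets of positive integers by
\[
B_0:=\{1\},\qquad B_{k+1}:=\{2^k,2^{k+1}\}\cup 3B_k\quad (k\ge0).
\]
Thus $B_1=\{1,2,3\}$ and $B_2=\{2,3,4,6,9\}$. By induction, $B_k$ has $2k+1$ elements, each at least $2^{k-1}$.

\begin{proposition}\label{prop:weak}
For all $k\ge0$, the set $B_k$ is weak Sidon.
\end{proposition}

\begin{proof}
This is clear for $B_0$. Suppose that $B_k$ is weak Sidon, and put $u:=2^k$. Apart from $u+2u=3u$, the sums of two distinct elements of $B_{k+1}$ form three families:
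\[
u+3a\quad(a\in B_k),\qquad 2u+3a\quad(a\in B_k),\qquad 3(a+b)\quad(a<b\text{ in }B_k).
\]
No family has a repetition, the third by the induction hypothesis. Since $3\nmid u$, the families lie in different residue classes modulo~$3$. The sum $3u$ could only occur in the third family, and it does not, because $a+b>2\cdot2^{k-1}=u$.
\end{proof}

\begin{proposition}\label{prop:small}
For all $k\ge0$, we have $h(B_k)\le k+1$.
\end{proposition}

\begin{proof}
We have $h(B_0)=1$ and $h(B_1)=2$. For $k\ge1$ and $u:=2^k$,
\[
B_{k+1}=\{u,2u\}\cup 3B_k=\{u,2u\}\cup\{\tfrac32u,3u\}\cup 9B_{k-1}.
\]
Let $S\subseteq B_{k+1}$ be Sidon. If $S$ contains at most one of $u$ and $2u$, then $|S|\le 1+h(B_k)$. If it contains both, then it omits $\frac32u$ and $3u$, each of which forms a progression with $u$ and $2u$. Hence $|S|\le 2+h(B_{k-1})$. In either case, induction gives $|S|\le k+2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
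Put $k:=\lfloor n/2\rfloor$, so that $n\le 2k+1$, and let $A$ be any $n$-element subset of $B_k$. By Propositions~\ref{prop:weak} and~\ref{prop:small}, $A$ is weak Sidon and $h(A)\le k+1=\lceil (n+1)/2\rceil$.
\end{proof}

\subsection{\texorpdfstring{Lower bound on $g(n)$}{Lower bound on g(n)}}

It remains to carry out the coloring.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $z:=\max A$. Color the elements $c\in A\setminus\{z\}$ red or blue, in increasing order, as follows. If $c$ is the midpoint of a progression $a<c<b$ in $A$, give $c$ the color opposite to that of $a$. Otherwise color $c$ red. By Lemma~\ref{lem:basic}(2), this rule is unambiguous.

Let $S_1$ consist of $z$ and the red elements, and let $S_2$ consist of $z$ and the blue elements, so that $A=S_1\cup S_2$. The two smaller terms of any progression in $A$ are less than $z$ and have opposite colors. Hence neither $S_1$ nor $S_2$ contains a progression, and both are Sidon by Lemma~\ref{lem:basic}(1).
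\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $A$ be a weak Sidon set of size $n\ge1$. The two Sidon sets of Theorem~\ref{thm:cover} cover $A$ and share an element, so their sizes add up to at least $n+1$. The larger one has at least $\lceil (n+1)/2\rceil$ elements.
\end{proof}

\end{document}
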